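\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\DB}{\underline{\Omega}^0}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
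\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity and Du Bois singularities]
{Superpolynomial regularity of normal varieties\\ with Du Bois singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct normal complex projective varieties $X\subseteq\pp^N$ with Du Bois singularities for which $\reg(\cO_X)$ grows exponentially in a power of the degree $d$. Both halves of the Eisenbud--Goto regularity conjecture fail for this class, and no polynomial in $d$ can replace the conjectured bound. The varieties have small resolutions by projective bundles. They are obtained from arrangements of linear spaces in which a single member moves. In the opposite direction, we prove $\reg(\cO_X)\le d(d-1)$ for log canonical varieties, and $\reg(\cO_X)\le d-1$ if in addition the canonical divisor is Cartier.
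\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X\subseteq\pp^N$ be a non-degenerate complex projective variety of dimension $n$, codimension $e$ and degree $d$. Eisenbud and Goto \cite{EG84} conjectured that the Castelnuovo--Mumford regularity of its ideal sheaf satisfies $\reg(\sI_X)\le d-e+1$. The conjecture has two halves. The first is $k$-normality,
\begin{equation}\label{normality}
H^1(\pp^N,\sI_X(k))=0\qquad\text{for } k\ge d-e,
\end{equation}
and the second concerns the structure sheaf:
\begin{equation}\label{Oreg}
\reg(\cO_X)\le d-e.
\end{equation}
Both hold for curves \cite{GLP83}, for smooth surfaces \cite{La87}, and for normal surfaces with rational, Gorenstein elliptic or log canonical singularities \cite{Niu15}. For threefolds with rational singularities a slightly weaker bound is known \cite{NP22}. The inequality \eqref{Oreg} was proved for smooth varieties of every dimension by Noma \cite{Noma14} and Kwak--Park \cite{KP20}. Moraga, Park and Song \cite{MPS18} extended it to normal varieties with isolated $\qq$-Gorenstein singularities.

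For arbitrary varieties the conjecture is false. McCullough and Peeva \cite{MP18} showed that $\reg(\sI_X)$ admits no polynomial bound in $d$, and further counterexamples were found by Choe \cite{Choe22} and Han--Kwak \cite{HK22}. The singularities of the McCullough--Peeva examples are studied in \cite{MMM19}. This leads to the problem, posed in \cite{MPS18}, of deciding which classes of mild singularities still obey the Eisenbud--Goto bound, and in particular the bound \eqref{Oreg}.

Du Bois singularities are a natural candidate. They include rational singularities \cite{Kov99} and log canonical singularities \cite{KK10}. They are defined so that the Hodge theory behind the Kodaira-type vanishing theorems remains valid, and these theorems drive the results on \eqref{Oreg} quoted above. Du Bois singularities are also known to control the regularity of the modules $\operatorname{Ext}^i(R,S)$, where $R=S/I$ is the homogeneous coordinate ring \cite{DMV19}. Our main result shows that the conjecture nevertheless fails for them, by more than any polynomial.

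\begin{introthm}\label{main}
For every $m\ge1$ there is a constant $c$ with the following property. For each integer $a\ge2$ there is a non-degenerate, linearly normal projective variety $X\subseteq\pp^N$ which is normal, has Du Bois singularities, has degree and dimension at most $a^c$, and satisfies
\[
H^m(\pp^N,\sI_X(k))\ne0\qquad\text{whenever}\qquad m(a+1)\le k\le 2^{a-1}-2 .
\]
Moreover $(\dim X_{\mathrm{Sing}})^2<\dim X$, and $X$ has a small resolution, with fibres of dimension at most one, by a projective bundle over the product of a smooth rational surface and $(\pp^1)^m$.
\end{introthm}

The case $m=1$ contradicts \eqref{normality} for large $a$. For $m\ge2$ we have $H^m(\sI_X(k))=H^{m-1}(\cO_X(k))$, so for large $a$
\[
\reg(\cO_X)\ \ge\ 2^{a-1}\ \ge\ 2^{\,d^{1/c}-1}.
\]
Thus \eqref{Oreg} fails as well, and the failure can be placed in any prescribed cohomological degree. We know of no earlier counterexample to either half of the conjecture with Du Bois singularities.

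Our second result shows that nothing of this kind happens for the structure sheaf of a log canonical variety.

\begin{introthm}\label{lcthm}
Let $X\subseteq\pp^N$ be a normal $\qq$-Gorenstein projective variety of dimension $n\ge1$, degree $d$ and sectional genus $g$. Assume that $X$ is log canonical outside a finite set. Put $b=d-1$ if $K_X$ is Cartier, and $b=2g+2d-2$ otherwise. Then
\[
H^i(X,\cO_X(k))=0\qquad\text{for all } i>0 \text{ and } k\ge b-n .
\]
In particular $\reg(\cO_X)\le b\le d(d-1)$.
\end{introthm}

So $\reg(\cO_X)$ is polynomially bounded in $d$ for log canonical varieties, and is not for normal Du Bois varieties. A normal Du Bois variety with Cartier canonical divisor is log canonical \cite{Kov99}, so for such varieties the bound is linear. Theorem \ref{lcthm} allows more singularities than \cite{MPS18}, but its bound is weaker than \eqref{Oreg}. The Eisenbud--Goto conjecture for smooth varieties is not settled here, and neither is its analogue for rational singularities.

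The proof of Theorem \ref{main} has two ingredients. The first is a family of subspace arrangements over $\pp^1$. By Derksen and Sidman \cite{DS02}, the ideal of a fixed union of $s$ linear spaces is $s$-regular. We let one of the spaces move in a pencil, and we follow the equations of lowest degree as functions of the parameter. Adding three suitable fixed spaces doubles their degree in the parameter, and keeps the union Du Bois. After $a$ steps there are $3a+1$ components, and the degree in the parameter is $2^{a-1}$. Repeated doubling is also the source of the Mayr--Meyer examples \cite{MM82} used in \cite{MP18}, although our construction does not use their ideals.

The second ingredient places such an arrangement $Y$ inside a normal Du Bois variety $X$, at a polynomial cost in the degree. We separate the components of $Y$ by putting them over different curves on a surface $B$, and we join them along further curves that carry the pairwise intersections. The resulting scheme lies in a projective bundle over $B\times(\pp^1)^m$, and $X$ is obtained by contracting these curves. The degree of $X$ is a Segre number on a base of fixed dimension, which is why it stays polynomial. The idea of prescribing the exceptional fibre of a normal singularity in advance comes from Koll\'ar \cite{Kol13}. The main difficulty for us is to prove that the tautological bundle is very ample after the contraction. We do this with a Koszul complex, using the seminormality of $Y$ and the negativity of the curves on $B$.

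In \S\ref{prelim} we recall what we need on Du Bois singularities and vanishing. The arrangements are constructed in \S\ref{arrangements} and the normal varieties in \S\ref{envelope}. Theorem \ref{main} is deduced in \S\ref{mainproof}. Theorem \ref{lcthm} is proved in \S\ref{lcsection}, which is independent of \S\S\ref{arrangements}--\ref{mainproof}.

\section{Preliminaries}\label{prelim}

All schemes are separated and of finite type over $\cc$, and varieties are integral. We write $\pp(\cE)=\operatorname{Proj}\bigoplus_k S^k\cE$.

\subsection{Du Bois singularities}

A reduced scheme $T$ is \emph{Du Bois} if the natural map $\cO_T\to\DB_T$ to the zeroth graded piece of the Du Bois complex is a quasi-isomorphism \cite{DB81}. This is a local property, and smooth schemes have it.

\begin{lemma}\label{DBlemma}
\leavevmode
\begin{enumerate}
\item Let $f\colon T'\to T$ be a proper surjective morphism of reduced schemes which is an isomorphism over the complement of a reduced closed subscheme $Y$. Put $Y'=f^{-1}(Y)_{\mathrm{red}}$. If $T'$, $Y'$ and $Y$ are Du Bois and $\sI_{Y/T}\simeq Rf_*\sI_{Y'/T'}$ via the natural map, then $T$ is Du Bois.
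\item If two closed subschemes of a scheme and their scheme-theoretic intersection are Du Bois, then so is their union.
\item A product of two nonempty reduced schemes is Du Bois if and only if both factors are.
\item Let $T$ be a Du Bois scheme which is the union of reduced closed subschemes $T_1,\dots,T_s$. Regular functions on the $T_i$ which agree pointwise on all the $T_i\cap T_j$ glue to a regular function on $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition 4.11]{DB81} there is an exact triangle
\[
\DB_T\to Rf_*\DB_{T'}\oplus\DB_Y\to Rf_*\DB_{Y'}\xrightarrow{+1}.
\]
The hypothesis on ideal sheaves in (1) says that the structure sheaves form such a triangle as well. Comparing the two triangles gives (1). For (2), apply (1) to the map from the disjoint union, with $Y$ the intersection. Statement (3) follows from $\DB_{T\times T'}\simeq\DB_T\boxtimes\DB_{T'}$, which is seen by taking the product of two hyperresolutions; cf.\ \cite{Doh08}.

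For (4), the tuples of functions that agree on the intersections form a finite $\cO_T$-algebra, whose spectrum is reduced and maps bijectively to $T$. Du Bois schemes are seminormal \cite[Proposition 5.2]{Sai00}. In characteristic zero this forces the algebra to be $\cO_T$.
\end{proof}

By (2) and induction, a union of coordinate hyperplanes is Du Bois.

\subsection{A vanishing theorem}

The following is the case of empty boundary of \cite[Theorem 8.1]{Fuj11}.

\begin{theorem}\label{Fujino}
Let $X$ be a normal $\qq$-Gorenstein projective variety. There is an ideal sheaf $\cJ_{NLC}\subseteq\cO_X$, whose zero set is the non-log canonical locus of $X$, such that
\[
H^i(X,\cJ_{NLC}\otimes\cO_X(L))=0
\]
for all $i>0$ and all Cartier divisors $L$ with $L-K_X$ ample.
\end{theorem}

\section{Du Bois arrangements of exponential regularity}\label{arrangements}

Fix $m\ge1$ and put $\Gamma=(\pp^1)^m$ and $\cO_\Gamma(k)=\cO(k,\dots,k)$. Let $V$ be a vector space of dimension $r+1$, and put $P=\pp(V)$ and $V_\Gamma=V\otimes\cO_\Gamma$. On $P\times\Gamma$ and its subschemes, the twist by $(k)$ means the twist by $\cO_P(k)\boxtimes\cO_\Gamma(k)$.

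\begin{definition}\label{arrdef}
An \emph{arrangement} in $P\times\Gamma$ is a reduced union $Y=Y_1\cup\dots\cup Y_s$, with $s\ge3$, satisfying the following conditions.
\begin{enumerate}
\item There are nonzero quotient bundles $\cV_i$ and $\cV_{ij}$ of $V_\Gamma$ such that $Y_i=\pp(\cV_i)$ and, as schemes, $Y_{ij}:=Y_i\cap Y_j=\pp(\cV_{ij})$.
\item Each of these bundles is a direct sum of copies of $\cO_\Gamma$ and of pullbacks of $\cO_{\pp^1}(1)$ from the factors of $\Gamma$.
\item The map $V_\Gamma\to\bigoplus_i\cV_i$ is injective as a map of sheaves.
\end{enumerate}
The \emph{cone} $\widehat Y\subseteq V^*\times\Gamma$ is the reduced union of the subbundles $\cV_i^*$. We call the arrangement \emph{Du Bois} if $\widehat Y$ is Du Bois.
\end{definition}

Away from the zero section, $\widehat Y$ is locally the product of $Y$ with $\cc^*$. Hence a Du Bois arrangement is a Du Bois scheme, by Lemma \ref{DBlemma}(3). The aim of this section is the following.

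\begin{proposition}\label{arrprop}
For every $a\ge1$ there is a Du Bois arrangement $Y\subseteq P\times\Gamma$, with $r=m(2a+3)$ and $s=m(3a+1)$, such that
\[
H^m(P\times\Gamma,\sI_Y(k))\ne0\qquad\text{for}\qquad m(a+1)\le k\le2^{a-1}-2.
\]
\end{proposition}

We first work over a single $\pp^1$, with homogeneous coordinates $t_0,t_1$.

\begin{notation}
Let $A_0=\cc^3$ have coordinates $x_0,y_0,z_0$. For $j\ge1$ let $A_j=\cc^2$ have coordinates $x_j,y_j$. Put $A_{\le i}=A_0\oplus\dots\oplus A_i$, and let $\fp_j$ be the ideal generated by the coordinates of $A_j$. We view the ideal of a family of cones in $A_{\le i}\times\pp^1$ as a graded ideal of $\cO_{\pp^1}[x_0,y_0,z_0,\dots,x_i,y_i]$. Let
\[
M=\{z_0=t_0x_0+t_1y_0=0\}\subseteq A_0\times\pp^1 ,
\]
a subbundle isomorphic to $\cO_{\pp^1}(-1)$. Call a subbundle $W_0\oplus\dots\oplus W_i$ of $A_{\le i}\times\pp^1$ \emph{admissible} if $W_j\subseteq A_j$ is a constant subspace for each $j\ge1$, and $W_0$ is $0$, $A_0$, $M$, or a constant line not contained in $\{z_0=0\}$. Such a line meets every fibre of $M$ in $0$. Therefore the scheme-theoretic intersection of two admissible subbundles is admissible.
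\end{notation}

\begin{lemma}\label{doubling}
For every $i\ge0$ there is a reduced union $\Sigma_i\subseteq A_{\le i}\times\pp^1$ of $3i+1$ admissible subbundles, with ideal $I_i$, such that:
\begin{enumerate}
\item $\Sigma_i$ is Du Bois;
\item $I_i\subseteq\fp_0\cdots\fp_i$, and the part $K_i$ of $I_i$ of degree $i+1$ is a subbundle of rank $2$ and degree $-2^i$ in the trivial bundle of forms of degree $i+1$;
\item for general $p\in A_{\le i}$, the evaluation map $\ev_p\colon K_i\to\cO_{\pp^1}$ is surjective.
\end{enumerate}
For $i\ge1$ we have $K_i\simeq\cO_{\pp^1}(-2^{i-1})^{\oplus2}$.
\end{lemma}

\begin{proof}
Take $\Sigma_0=M$. Then $K_0\simeq\cO\oplus\cO(-1)$ is spanned by $z_0$ and $t_0x_0+t_1y_0$, and (3) holds whenever $z_0(p)\ne0$.

Let $i\ge1$ and write $K=K_{i-1}$. By (2), the sections of $K$ are linear in each of the blocks $A_0,\dots,A_{i-1}$. Choose general points $p=(p_0,\dots,p_{i-1})$ and $p'=(p'_0,\dots,p'_{i-1})$ of $A_{\le i-1}$. Then $\ev_p$ and $\ev_{p'}$ are surjective. Their kernels $K'$ and $K''$ are subbundles isomorphic to $\det K=\cO(-2^{i-1})$. A fibre of $K$ is a two-dimensional space of polynomials, so evaluations at two general points are independent on it. Hence $K'$ and $K''$ span $K$ outside a finite set $T\subseteq\pp^1$. Define
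\begin{align*}
\Sigma^\flat&=(\Sigma_{i-1}\times A_i)\cup\big((A_{\le i-1}\oplus0)\times\pp^1\big),\\
L&=\big(\cc p_0\oplus\dots\oplus\cc p_{i-1}\oplus\cc(1,0)\big)\times\pp^1,\\
L'&=\big(\cc p'_0\oplus\dots\oplus\cc p'_{i-1}\oplus\cc(0,1)\big)\times\pp^1,
\end{align*}
and $\Sigma_i=\Sigma^\flat\cup L\cup L'$. This is a union of $3i+1$ admissible subbundles.

The two pieces of $\Sigma^\flat$ meet scheme-theoretically in $\Sigma_{i-1}\times0$. So $\Sigma^\flat$ is Du Bois by Lemma \ref{DBlemma}. Its ideal is $I_{i-1}\fp_i\subseteq\fp_0\cdots\fp_i$, and the part of this ideal of degree $i+1$ is $Kx_i\oplus Ky_i$.

Let $u_0,\dots,u_i$ be the evident fibre coordinates on $L$. The ideal $\fp_0\cdots\fp_i$ restricts on $L$ to $(u_0\cdots u_i)$. For a local section $\varphi$ of $K$, the form $\varphi x_i$ restricts to $\ev_p(\varphi)u_0\cdots u_i$. Since $\ev_p$ is surjective, the scheme $\Sigma^\flat\cap L$ is the union of the coordinate hyperplanes of $L$. Therefore $\Sigma^\flat\cup L$ is Du Bois. The ideal of $\Sigma^\flat\cup L$ still contains $Ky_i$, because $y_i$ vanishes on $L$. The same argument, applied to $\ev_{p'}$, shows that $(\Sigma^\flat\cup L)\cap L'$ is the union of the coordinate hyperplanes of $L'$. This proves (1).

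The restrictions just computed also give
\[
K_i=K'x_i\oplus K''y_i ,
\]
which proves (2) and the last assertion.

For (3), choose a general $p''\in A_{\le i-1}$. Then $\ev_{p''}$ is nonzero on every fibre of $K$, and also on the finitely many fibres $K'_t$ with $t\in T$. So it is nonzero on $K'_t+K''_t$ for every $t\in\pp^1$. This means that evaluation at $(p'',1,1)$ is surjective on $K_i$. Since $\pp^1$ is complete, surjectivity is an open condition on the point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{arrprop}]
Put $A=(A_{\le a})^m$, so that $A\times\Gamma=(A_{\le a}\times\pp^1)^m$. Let $\Sigma\subseteq A\times\Gamma$ be the union of the preimages of $\Sigma_a$ under the $m$ projections. Write $\Sigma^{(l)}$ for the analogous union with $l$ factors. Then $\Sigma^{(l)}$ is the union of
\[
\Sigma^{(l-1)}\times(A_{\le a}\times\pp^1)\qquad\text{and}\qquad(A_{\le a}\times\pp^1)^{l-1}\times\Sigma_a ,
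\]
which meet scheme-theoretically in $\Sigma^{(l-1)}\times\Sigma_a$. Induction and Lemma \ref{DBlemma} show that $\Sigma$ is Du Bois. Its ideal is the exterior tensor product $I=I_a^{\boxtimes m}$. This ideal begins in degree $\delta=m(a+1)$, where it equals
\[
\cK=K_a^{\boxtimes m}\simeq\cO_\Gamma(-2^{a-1})^{\oplus2^m}.
\]

Add one more coordinate $w$, so that $V^*=A\oplus\cc$, and let $Y\subseteq P\times\Gamma$ have cone $\widehat Y=\Sigma\times\cc$. Conditions (1) and (2) of Definition \ref{arrdef} follow from admissibility; all the bundles are nonzero because of the coordinate $w$. Condition (3) holds because $\delta\ge2$. So $Y$ is a Du Bois arrangement with the stated $r$ and $s$.

Let $k\ge\delta$. Multiplication by $w^{k-\delta}$, followed by restriction to the open set $\{w\ne0\}=A\times\Gamma$, gives maps
\[
H^m(\Gamma,\cK\otimes\cO_\Gamma(k))\to H^m(P\times\Gamma,\sI_Y(k))\to\bigoplus_{j}H^m\big(\Gamma,(I)_j\otimes\cO_\Gamma(k)\big),
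\]
where $(I)_j$ is the part of $I$ of degree $j$. The composite is the inclusion of the summand $j=\delta$, so the first map is injective. Its source is nonzero when $k-2^{a-1}\le-2$.
\end{proof}

\section{Embedding an arrangement in a normal variety}\label{envelope}

In this section we prove the following.

\begin{proposition}\label{envprop}
There is a constant $c$, depending only on $m$, with the following property. Let $Y\subseteq P\times\Gamma$ be a Du Bois arrangement. Then $Y$ is a closed subscheme of a normal Du Bois projective variety $X$, with a very ample line bundle $\cO_X(1)$ restricting to $\cO_Y(1)$, such that:
\begin{enumerate}
\item $\deg X\le(r+s)^c$ and $\dim X=(r+m+3)^2+m+1$;
\item $H^m(X,\sI_{Y/X}(k))=0$ for all $k\ge1$;
\item the restriction to $Y$ of any section of $\cO_X(1)$ extends to $P\times\Gamma$;
\item there is a small resolution $f\colon\widetilde X\to X$, with fibres of dimension at most one, which is an isomorphism over $X\setminus Y$, and $\widetilde X$ is a projective bundle over $B\times\Gamma$ for a smooth rational surface $B$.
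\end{enumerate}
\end{proposition}

\subsection{The surface}

Let $\alpha$ run over the indices $i$ and the unordered pairs $ij$, where $1\le i,j\le s$ and $i\ne j$. We declare $i$ and $ij$ to be \emph{adjacent}, and no other indices. Choose a general line in $\pp^2$ for each $\alpha$. Blow up the intersection point of every non-adjacent pair of lines, and also $2s$ general points on each line. Call the resulting surface $B$, let $D_\alpha\subseteq B$ be the strict transforms of the lines, and put $D=\sum D_\alpha$.

The curve $D$ is nodal, and its nodes are the points $D_i\cap D_{ij}$. If $v_\alpha$ denotes the number of nodes on $D_\alpha$, then $v_\alpha\le s-1$ and $D_\alpha^2\le1-2s$.

\begin{lemma}\label{negativity}
We have $H^1(D,\cO_D(-D))=0$.
\end{lemma}

\begin{proof}
The sections that vanish at all the nodes form a subsheaf of finite colength. This subsheaf is a direct sum of line bundles on the curves $D_\alpha\simeq\pp^1$, of degrees $-D_\alpha^2-2v_\alpha\ge0$.
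\end{proof}

Let $\ell$ be the pullback of a line and let $E_x$ be the exceptional curves. The classes $\ell$ and $\ell-E_x$ form a basis of $\operatorname{Pic}(B)$. They are base point free, and together they embed $B$ in a product of $\pp^2$ and copies of $\pp^1$. So every class with positive coefficients in this basis is very ample. Let $\Theta$ be the sum of the basis elements.

\begin{lemma}\label{ample}
There is an integer $\mu=O(s^4)$ such that $\cA=\cO_B(\mu\Theta)$ has the following properties.
\begin{enumerate}
\item $\cA$ is very ample, and $S^lH^0(\cA)\to H^0(\cA^l)$ is surjective for all $l$.
\item $H^h(B,\cA^l(-pD))=0$ for $h,l\ge1$ and $0\le p\le2$.
\item $\cA\cdot D_\alpha\ge s$ for all $\alpha$.
\item $\cA(D_i)$ and $\cA(D_i+D_{ij}+D_j)$ are globally generated.
\end{enumerate}
\end{lemma}

\begin{proof}
We have blown up $O(s^4)$ points, and the coefficients of $K_B$, $D$ and $D_\alpha$ in the above basis are $O(s^4)$. So a suitable $\mu\ge s$ of this size gives (3) and (4), and makes $\mu\Theta-K_B-pD-3\Theta$ ample for $0\le p\le2$. Then (2) is Kodaira vanishing. For (1) we use \cite[Theorem 1]{EL93}: on a smooth surface, $K_B+3\Theta+F$ is normally generated if $\Theta$ is very ample and $F$ is ample.
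\end{proof}

\subsection{The vector bundle}

Put $Z=B\times\Gamma$ and $V_Z=V\otimes\cO_Z$, and let $q\colon Z\to\Gamma$ be the projection. We use the same symbols for divisors and bundles on $B$ or $\Gamma$ and for their pullbacks to $Z$. Let $\cW_\alpha=\ker(V_\Gamma\to\cV_\alpha)$, so that $\cW_i\subseteq\cW_{ij}$. Define
\[
\cN=\ker\Big(V_Z\to\bigoplus_\alpha\cV_\alpha|_{D_\alpha}\Big),\qquad\cF=V_Z/\cN .
\]
Thus $V_Z(-D)\subseteq\cN\subseteq V_Z$.

These sheaves have a simple local form. Near a point of $D_i\cap D_{ij}$, let $u$ and $v$ be local equations of $D_i$ and $D_{ij}$. Choose a local frame $e_0,\dots,e_r$ of $V_\Gamma$ adapted to the flag $\cW_i\subseteq\cW_{ij}$. Then $\cN$ has the basis
\begin{equation}\label{localform}
g_0e_0,\dots,g_re_r,\qquad
g_\nu=\begin{cases}1&\text{if }e_\nu\in\cW_i,\\ u&\text{if }e_\nu\in\cW_{ij}\setminus\cW_i,\\ uv&\text{otherwise.}\end{cases}
\end{equation}
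Near any other point of $D$ there is a similar basis, with each $g_\nu$ equal to $1$ or to a local equation of $D$. In particular, $\cN$ is locally free of rank $r+1$.

Put $\widetilde Y=\pp(\cF)\subseteq P\times Z$, and let $\xi$ denote the tautological line bundle.

\begin{lemma}\label{Flemma}
The scheme $\widetilde Y$ is the reduced union of the $Y_\alpha\times D_\alpha$, and it is Du Bois. For $k\ge1$, the derived direct image of $\xi^k$ under $\widetilde Y\to Z$ is $S^k\cF$, and the map $S^kV_\Gamma\to q_*S^k\cF$ is surjective.
\end{lemma}

\begin{proof}
The ideal $(g_0e_0,\dots,g_re_r)$ agrees in positive degrees with $(u,\cW_i)\cap(v,\cW_{ij})$, and similarly away from the nodes. So $\widetilde Y$ is the union of the two smooth schemes $\coprod Y_i\times D_i$ and $\coprod Y_{ij}\times D_{ij}$. Their scheme-theoretic intersection is smooth, consisting of one copy of $Y_{ij}$ over each node $D_i\cap D_{ij}$. Hence $\widetilde Y$ is Du Bois.

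The same local description gives, for $k\ge1$, an exact sequence
\[
0\to S^k\cF\to\bigoplus_\alpha S^k\cV_\alpha|_{D_\alpha}\to\bigoplus_{\text{nodes}}S^k\cV_{ij}|_{D_i\cap D_{ij}}\to0 .
\]
By the Mayer--Vietoris sequence of $\widetilde Y$, the map on the right represents the derived direct image of $\xi^k$. This proves the second assertion.

Finally, consider a section of $q_*S^k\cF$ over an affine open subset of $\Gamma$. By the exact sequence, it amounts to homogeneous functions of degree $k$ on the cones over the $Y_i$ which agree on pairwise intersections. By Lemma \ref{DBlemma}(4) they glue to a regular function on $\widehat Y$. This function is the restriction of a polynomial, and we may replace the polynomial by its part of degree $k$.
\end{proof}

A linear functional in $\cV_\alpha^*$ maps $\cN$ to functions vanishing on $D_\alpha$. Also $\cV_{ij}^*\subseteq\cV_i^*\cap\cV_j^*$. So there is a map
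\[
V_Z^*\ \oplus\ \bigoplus_i\cV_i^*(D_i)\ \oplus\ \bigoplus_{ij}\cV_{ij}^*(D_i+D_{ij}+D_j)\longrightarrow\cN^*,
\]
which is surjective by \eqref{localform}. By Definition \ref{arrdef}(2) and Lemma \ref{ample}, the bundle $\cN^*\otimes\cA\otimes\cO_\Gamma(1)$ is therefore globally generated. Put
\[
\rho=(r+m+3)^2,\qquad\cG=\big(\cA\otimes\cO_\Gamma(1)\big)^{\oplus\rho}.
\]
Since $\rho\ge\operatorname{rk}\cN+\dim Z$, a general map $\cN\to\cG$ is the inclusion of a subbundle. Fix such a map. Together with the inclusion $\cN\subseteq V_Z$, it defines a vector bundle $\cE$ of rank $\rho$ by
\begin{equation}\label{defE}
0\to\cN\to V_Z\oplus\cG\to\cE\to0 .
\end{equation}
The bundle $\cE$ is globally generated, and the cokernel of $\cG\to\cE$ is $\cF$.

\subsection{Generation in degree one}

For $k\ge1$ put
\[
\cJ_k=\ker(S^k\cE\to S^k\cF),\qquad\cU=q_*(V_Z\oplus\cG)=V_\Gamma\oplus q_*\cG .
\]
The next lemma is the heart of the construction.

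\begin{lemma}\label{key}
Let $k\ge1$. Then $R^hq_*\cJ_k=0$ for $h>0$, the sheaf $q_*\cJ_k$ is globally generated, and $S^k\cU\to q_*S^k\cE$ is surjective.
\end{lemma}

\begin{proof}
By \eqref{defE}, the Koszul complex with terms
\[
C_p=\textstyle\bigwedge^p\cN\otimes S^{k-p}(V_Z\oplus\cG)
\]
is a resolution of $S^k\cE$. The summands containing at least one factor $\cG$ form a subcomplex $C^+$. The quotient $C^0=C/C^+$ is the Koszul complex $\bigwedge^\bullet\cN\otimes S^{k-\bullet}V_Z$ of the inclusion $\cN\subseteq V_Z$. It is exact away from $D$, and $\cH_0(C^0)=S^k\cF$. The long exact homology sequence gives
\begin{equation}\label{homology}
\cH_1(C^+)\simeq\cH_2(C^0),\qquad0\to\cH_1(C^0)\to\cH_0(C^+)\to\cJ_k\to0 .
\end{equation}
The fibres of $q$ are surfaces. Thus $R^2q_*$ is right exact, and it vanishes on coherent sheaves supported on $D$. On such sheaves $R^1q_*$ is right exact.

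\medskip
\noindent\textbf{Claim A:} $R^2q_*C^+_p=0$ for $p\le2$, and $R^1q_*C^+_p=0$ for $p\le1$.

The sheaf $C_p^+$ is a direct sum of sheaves $\bigwedge^p\cN\otimes\cA^l\otimes\cO_\Gamma(l)$ with $l\ge1$. The inclusion $(\bigwedge^pV_Z)(-pD)\subseteq\bigwedge^p\cN$ has cokernel supported on $D$. So Lemma \ref{ample}(2) gives the statement on $R^2q_*$, and the statement on $R^1q_*$ for $p=0$. For $p=1$, the cokernel $\cN/V_Z(-D)$ contains
\[
\bigoplus_\alpha\cW_\alpha\otimes\cO_{D_\alpha}(-\text{nodes}),
\]
with quotient supported over the nodes. After tensoring with $\cA^l$, this subsheaf has vanishing $R^1q_*$ by Lemma \ref{ample}(3). The claim follows.

\medskip
\noindent\textbf{Claim B:} $R^1q_*\cH_1(C^0)=0$.

For $k=1$ the sheaf is zero, so let $k\ge2$. If $\theta$ is a local equation of $D$, the rule
\[
\theta\,(e\wedge e')\otimes\psi\ \longmapsto\ \theta e\otimes e'\psi-\theta e'\otimes e\psi
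\]
defines a map from $\bigwedge^2V\otimes S^{k-2}V\otimes\cO_Z(-D)$ to the cycles in $C^0_1=\cN\otimes S^{k-1}V_Z$. Up to sign, $\theta$ times the right side is the boundary of $(\theta e\wedge\theta e')\otimes\psi$. We therefore obtain a map
\begin{equation}\label{H1map}
\textstyle\bigwedge^2V\otimes S^{k-2}V\otimes\cO_D(-D)\longrightarrow\cH_1(C^0).
\end{equation}

We check that \eqref{H1map} is surjective away from the nodes. There the cycles in $C_1^0$ are the syzygies of the monomials $g_\nu e_\nu$, with $g_\nu\in\{1,\theta\}$. The syzygies of a set of monomials are generated by those involving two of them. For two coprime monomials this syzygy is a Koszul boundary. For $\theta e_\nu$ and $\theta e_{\nu'}$ it is $\theta e_\nu\otimes e_{\nu'}-\theta e_{\nu'}\otimes e_\nu$, and its multiples lie in the image of \eqref{H1map}.

So the cokernel of \eqref{H1map} has support finite over $\Gamma$. The source has vanishing $R^1q_*$ by Lemma \ref{negativity}. This proves the claim.

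\medskip
Now let $\mathcal B_p\subseteq\mathcal Z_p\subseteq C_p^+$ be the boundaries and the cycles. By Claim A, $R^2q_*\mathcal B_0=R^2q_*\mathcal B_1=0$. By \eqref{homology}, $\mathcal Z_1/\mathcal B_1$ is supported on $D$, so $R^2q_*\mathcal Z_1=0$. The sequence $0\to\mathcal Z_1\to C_1^+\to\mathcal B_0\to0$ then gives $R^1q_*\mathcal B_0=0$.

By \eqref{homology} again, the kernel of the surjection $C_0^+\to\cJ_k$ is an extension of $\cH_1(C^0)$ by $\mathcal B_0$. By Claim B, this kernel has no higher direct images. It follows that $R^hq_*\cJ_k=0$ for $h>0$, and that
\[
q_*C_0^+=\bigoplus_{l\ge1}S^{k-l}V\otimes q_*S^l\cG\longrightarrow q_*\cJ_k
\]
is surjective. The source is a direct sum of line bundles $\cO_\Gamma(l)$ with $l\ge1$, so $q_*\cJ_k$ is globally generated.

By Lemma \ref{ample}(1), $S^lq_*\cG\to q_*S^l\cG$ is surjective. Hence the image of $S^k\cU\to q_*S^k\cE$ contains $q_*\cJ_k$. By Lemma \ref{Flemma}, this image also maps onto $q_*S^k\cF$. So it is all of $q_*S^k\cE$.
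\end{proof}

\begin{proof}[Proof of Proposition \ref{envprop}]
Put $\widetilde X=\pp(\cE)$. The surjection $q^*\cU\to\cE$ defines a morphism $\widetilde X\to\pp(\cU)$ over $\Gamma$. Let $X$ be its image and $f\colon\widetilde X\to X$ the induced map. By Lemma \ref{key},
\[
X=\operatorname{Proj}_\Gamma\bigoplus_kq_*S^k\cE .
\]
Hence $f_*\cO_{\widetilde X}=\cO_X$, and $X$ is normal. We write $\xi$ for the tautological bundles of $\pp(\cU)$ and of $\widetilde X$, and set $\cO_X(1)=\xi\otimes\cO_\Gamma(1)$. This line bundle is very ample because $\cU$ is globally generated.

The projection $\cU\to V_\Gamma$ embeds $P\times\Gamma$ in $\pp(\cU)$. The preimage of $P\times\Gamma$ in $\widetilde X$ is the zero scheme of $\cG$, which is $\pp(\cF)=\widetilde Y$. By Lemma \ref{Flemma}, $f(\widetilde Y)=Y$. Thus $Y\subseteq X$, $f^{-1}(Y)_{\mathrm{red}}=\widetilde Y$, and $\cO_X(1)|_Y=\cO_Y(1)$.

We prove (4). Since $\cA$ is very ample, $\pp(\cG)\to\pp(q_*\cG)$ is a closed embedding. Pulling it back along the linear projection from $P\times\Gamma$ gives a closed embedding
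\[
\pp(V_Z\oplus\cG)\setminus(P\times Z)\longrightarrow\pp(\cU)\setminus(P\times\Gamma).
\]
So $f$ is an isomorphism over $X\setminus Y$. The fibre over $y\in Y$ is the union of the curves $D_\alpha$ with $y\in Y_\alpha$. We have $\dim\widetilde X=\rho+m+1$ and $\dim\widetilde Y\le r+m+1$, so $f$ is small.

Next we show that $X$ is Du Bois. By Lemma \ref{Flemma}, for $k\ge1$ the derived direct image of $\sI_{\widetilde Y}\otimes\xi^k$ on $Z$ is $\cJ_k$. By Lemma \ref{key}, its derived direct image on $\Gamma$ is the sheaf $q_*\cJ_k$. The bundle $\xi$ is ample on $X$ relative to $\Gamma$. Taking $k\gg0$ and using Serre's theorems, we get $R^hf_*\sI_{\widetilde Y}=0$ for $h>0$. Since $Y$ and $\widetilde Y$ are reduced, also $f_*\sI_{\widetilde Y}=\sI_{Y/X}$. Now $\widetilde X$, $\widetilde Y$ and $Y$ are Du Bois, so $X$ is Du Bois by Lemma \ref{DBlemma}(1).

The same computation gives, for every $k\ge1$,
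\[
H^m(X,\sI_{Y/X}(k))=H^m(\Gamma,q_*\cJ_k\otimes\cO_\Gamma(k)).
\]
This group vanishes, because $q_*\cJ_k$ is globally generated, $m=\dim\Gamma$, and $H^m(\Gamma,\cO_\Gamma(k))=0$. This is (2).

By Definition \ref{arrdef}(3) we have $q_*\cN=0$. So the surjection $\cU\to q_*\cE$ is an isomorphism. Every section of $\cO_X(1)$ therefore extends to $\pp(\cU)$, which contains $P\times\Gamma$. This is (3).

It remains to bound the degree. The number $\deg X$ is the top Segre number of the globally generated bundle $\cE'=\cE\otimes\cO_\Gamma(1)$ on $Z$. The class $c_1(\cE')^{m+2}$ is a sum of Schur classes of $\cE'$ with positive integer coefficients, and the top Segre class is one of them. All these classes have non-negative degree \cite[\S8.3]{Laz04}. Hence $\deg X\le c_1(\cE')^{m+2}$. By \eqref{defE} and \eqref{localform},
\[
c_1(\cE')=\rho\,\big(\mu\Theta+2c_1(\cO_\Gamma(1))\big)+\sum_\alpha(\operatorname{rk}\cV_\alpha)D_\alpha .
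\]
The basis $\ell,\ \ell-E_x$ of $\operatorname{Pic}(B)$ has $O(s^4)$ elements, and their intersection numbers are $0$ or $1$. All coefficients of $c_1(\cE')$ are bounded by a fixed polynomial in $r+s$. Since the exponent $m+2$ is fixed, (1) follows.
\end{proof}

\section{Failure of polynomial bounds}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be the arrangement of Proposition \ref{arrprop}, and let $X\supseteq Y$ be given by Proposition \ref{envprop}. Embed $X$ in $\pp^N$ by the complete linear system of $\cO_X(1)$. Since $r+s=m(5a+4)$, the degree and the dimension of $X$ are at most $a^c$ for a suitable $c=c(m)$. The statement on the resolution is Proposition \ref{envprop}(4). It also gives $\dim X_{\mathrm{Sing}}\le r+m<\sqrt{\dim X}$.

Let $m(a+1)\le k\le2^{a-1}-2$. The bundle $\cO_{P\times\Gamma}(k)$ has no higher cohomology. Together with Proposition \ref{envprop}(2), this shows that both maps
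\[
H^{m-1}(X,\cO_X(k))\longrightarrow H^{m-1}(Y,\cO_Y(k))\longrightarrow H^m(P\times\Gamma,\sI_Y(k))
\]
are surjective. The last group is nonzero by Proposition \ref{arrprop}.

If $m\ge2$, it follows that $H^m(\pp^N,\sI_X(k))=H^{m-1}(X,\cO_X(k))\ne0$.

If $m=1$, Proposition \ref{envprop}(3) shows that the restriction to $Y$ of any form of degree $k$ on $\pp^N$ extends to $P\times\Gamma$. So the composite above kills the image of $H^0(\pp^N,\cO(k))$. Hence this image is a proper subspace of $H^0(X,\cO_X(k))$, and $H^1(\pp^N,\sI_X(k))\ne0$.
\end{proof}

\begin{remark}
The varieties $X$ are not $\qq$-Gorenstein, as Theorem \ref{lcthm} would suggest. Indeed, $f$ is small, and $K_{\widetilde X}$ has degree $(K_B+c_1(\cE))\cdot D_\alpha>0$ on a contracted copy of $D_\alpha$. Over a point lying on all the $Y_i$, the fibre of $f$ is the curve $D$, which has positive arithmetic genus. So the singularities of $X$ are not rational. Since $f$ is small, Kempf's criterion shows that they are not Cohen--Macaulay either.
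\end{remark}

\section{Regularity bound for log canonical varieties}\label{lcsection}

Let $X\subseteq\pp^N$ be a normal $\qq$-Gorenstein projective variety of dimension $n$, degree $d$ and sectional genus $g$, with hyperplane class $H$. Fix a finite linear projection $\pi\colon X\to\pp^n$; it has degree $d$. Put
\[
R=K_X+(n+1)H .
\]
We bound the nef threshold of $-R$ in two ways. The first uses the bootstrapping argument of Popa and Schnell \cite{PS14} to show that $R$ is nef.

\begin{proposition}\label{nefQ}
If $X$ is log canonical outside a finite set, then $(2g+2d-2)H-R$ is nef.
\end{proposition}

\begin{proof}
Let $\tau$ be the least real number with $K_X+\tau H$ nef. Choose $l\ge2$ with $lK_X$ Cartier, and put $k_0=\lfloor(l-1)\tau\rfloor+1$. For $k\ge k_0$ the divisor $(lK_X+kH)-K_X$ is ample. By Theorem \ref{Fujino}, the sheaf $\cJ_{NLC}\otimes\cO_X(lK_X+(k_0+n)H)$ is $0$-regular, hence globally generated. So $lK_X+(k_0+n)H$ has finite base locus and is nef. Therefore
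\[
l\tau\le k_0+n\le(l-1)\tau+n+1 ,
\]
which means that $R$ is nef.

Let $\nu\colon X'\to\pp^n$ be the normalization of $\pp^n$ in a Galois closure of the extension of function fields given by $\pi$. Let $\sigma_1,\dots,\sigma_d\colon X'\to X$ be the morphisms over $\pp^n$. Then $\nu^*\pi_*R=\sum_i\sigma_i^*R$. Indeed, over a point of codimension one of $\pp^n$ the divisor $R$ is principal, and there the identity is the formula for the norm. The divisor $\pi_*R$ has degree $R\cdot H^{n-1}=2g+2d-2$. Hence
\[
\sigma_1^*\big((2g+2d-2)H-R\big)\sim_\qq\sum_{i\ge2}\sigma_i^*R
\]
is nef. As $\sigma_1$ is surjective, the proposition follows.
\end{proof}

For smooth $X$, the class $(d-1)H-R=(d-n-2)H-K_X$ is the double-point divisor of a general projection, and Mumford proved that it is base point free \cite{BM93}. His argument gives no information along the singular locus. The next result shows that nefness persists, whatever the singularities, as long as $K_X$ is Cartier.

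\begin{proposition}\label{nefCartier}
If $K_X$ is Cartier, then $(d-n-2)H-K_X$ is nef.
\end{proposition}

\begin{proof}
Put $\omega=\cO_X(R)$. By duality, $\pi_*\omega=\mathcal{H}om(\pi_*\cO_X,\cO_{\pp^n})$. Let $\Tr\colon\pi_*\omega\to\cO_{\pp^n}$ be evaluation at $1$. The pairing $(\beta,\eta)\mapsto\Tr(\beta\eta)$ between $\pi_*\cO_X$ and $\pi_*\omega$ has generic rank $d$. So it has rank at most $d$ on every fibre.

Moreover, the pairing is nonzero on each local factor of a geometric fibre of $\pi$. To see this, take for $\eta$ the trace form of the extension of function fields. Its value on the idempotent of a point $x$ is the local degree of $\pi$ at $x$, which is a positive integer.

Let $\gamma_1\colon C\to X$ be a nonconstant morphism from a smooth projective curve, and put $h=\pi\gamma_1$. We must show that $\deg\gamma_1^*\omega\le(d-1)\deg h^*\cO(1)$. After replacing $C$ by a finite cover, we may assume that every point of the generic fibre of $X\times_{\pp^n}C\to C$ is rational. These points correspond to morphisms $\gamma_1,\gamma_2,\ldots\colon C\to X$ lifting $h$.

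Let $\mathfrak B$ and $\mathfrak M$ be the generic fibres of $h^*\pi_*\cO_X$ and $h^*\pi_*\omega$, and let $\mathfrak m_i\subseteq\mathfrak B$ be the maximal ideal of $\gamma_i$. Put
\[
\mathfrak B'=\mathfrak B/\{\beta\mid\Tr(\beta\,\mathfrak M)=0\}.
\]
By the first two paragraphs, $\mathfrak B'$ has length at most $d$, and its localization at $\mathfrak m_1$ is nonzero. Let $y_1,\dots,y_{N-n}$ be the homogeneous coordinates omitted by $\pi$. The differences $y_\nu-\gamma_i^*y_\nu$ are global sections of $h^*\pi_*\cO_X\otimes h^*\cO(1)$. After trivializing $h^*\cO(1)$ at the generic point, those with a fixed $i$ generate $\mathfrak m_i$.

Consider products $Q=\lambda_1\cdots\lambda_j$ of such differences with two properties: $Q$ is nonzero in $\mathfrak B'_{\mathfrak m_1}$, and
\[
\mathfrak B'\supsetneq\lambda_1\mathfrak B'\supsetneq\dots\supsetneq\lambda_1\cdots\lambda_j\mathfrak B' .
\]
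The empty product qualifies, and always $j\le d-1$. Choose $Q$ with $j$ maximal. Then $Q$ vanishes in $\mathfrak B'_{\mathfrak m_i}$ for $i\ne1$, since otherwise we could append a difference lying in $\mathfrak m_i\setminus\mathfrak m_1$. Next, $\mathfrak m_1Q=0$ in $\mathfrak B'$, since otherwise we could append a difference lying in $\mathfrak m_1$.

It follows that $\eta\mapsto\Tr(Q\eta)$ is a nonzero map $h^*\pi_*\omega\to h^*\cO(j)$ which vanishes on $\mathfrak m_1\mathfrak M$ at the generic point. Its target is torsion free, so it factors through the surjection $h^*\pi_*\omega\to\gamma_1^*\omega$. Since $\gamma_1^*\omega$ is a line bundle, we conclude that
\[
\deg\gamma_1^*\omega\le j\deg h^*\cO(1)\le(d-1)\deg h^*\cO(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lcthm}]
By Propositions \ref{nefQ} and \ref{nefCartier}, $bH-R$ is nef. So for $k\ge b-n$ the divisor
\[
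kH-K_X=(bH-R)+(k+n+1-b)H
\]
is ample. Theorem \ref{Fujino} gives $H^i(X,\cJ_{NLC}(k))=0$ for $i>0$. The quotient $\cO_X/\cJ_{NLC}$ has finite support, so $H^i(X,\cO_X(k))=0$ for $i>0$ as well. In particular $\cO_X$ is $b$-regular. Finally, $2g\le(d-1)(d-2)$ gives $b\le d(d-1)$.
\end{proof}

\end{document}
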